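\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Simpler Shortcutting for Negative-Weight Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a directed graph on $n$ vertices whose edge weights are arbitrary real numbers. Li, Li, Rao, and Zhang showed that shortest paths from one source can be found in $O(n^{2.5}\log^{4.5}n)$ time. We give a short, self-contained proof, with the bound $O(n^{2.5}\log^4n)$. The algorithm is a single loop without recursion. Each round adds one copy of every input vertex, which lets a path skip every other input vertex that it visits.
\end{abstract}

\section{Introduction}

We study single-source shortest paths in a directed graph with $n$ vertices, $m$ edges, and real edge weights of either sign. The textbook solution is the $O(mn)$ time Bellman-Ford algorithm. Fineman~\cite{Fin24} was the first to beat it by a polynomial factor, with a running time of $\tilde O(mn^{8/9})$,\footnote{The notation $\tilde O(\cdot)$ hides powers of $\log n$. \emph{With high probability} means with probability at least $1-n^{-C}$, for any desired constant $C$.} and his method was sharpened in~\cite{HJQ25,HJQ26,QT25}. Li, Li, Rao, and Zhang~\cite{LLRZ25} then reached $O(n^{2.5}\log^{4.5}n)$ by combining a \emph{shortcutting} procedure with a recursive form of Fineman's \emph{betweenness reduction}. Their approach has since led to $n^{2+o(1)}$ time~\cite{LLZ26,KS26} and to $m^{1+o(1)}$ time~\cite{HLLZ26}. These faster algorithms add further machinery to that of~\cite{LLRZ25}, which to our knowledge has remained the simplest proof of its bound.

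In this paper, we simplify both ingredients. We measure progress along a path differently, so that shortcutting needs one construction and no case analysis. We also give a short proof of a betweenness bound of Hair, Li, Li, and Zhang~\cite{HLLZ26}, which makes the recursion unnecessary. The result is the main theorem of~\cite{LLRZ25}, with a slightly smaller logarithmic factor.

\begin{theorem}\label{thm:main}
Given a real-weighted directed graph and a source, a randomized algorithm can output either all distances from the source or a negative cycle reachable from it. The output is always correct, and the running time is $O(n^{2.5}\log^4n)$ with high probability.
\end{theorem}

We prove everything that we use. Citations serve only to give credit.

\subsection{Our Techniques}

We begin from the shortcutting step of~\cite{LLRZ25}. For each vertex $r$ with a negative outgoing edge, that step runs Dijkstra's algorithm forward and backward from $r$ at equal speeds. It then joins a new vertex $\tilde r$ to the boundaries of the two searches, so that a path can go around $r$. Progress is measured by the number of negative edges on the path, so the detour is required to be non-negative. Such a detour may not exist if a search reaches the previous or the next negative edge of the path. These two extra cases call for two more kinds of shortcuts, which merge negative edges. In every round, vertices must also be split to have one negative outgoing edge each, and the set of negative edges must be frozen.

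We keep the two-way search and the vertex $\tilde r$, which we call a \emph{copy} of $r$. However, we count the \emph{input vertices} on a path rather than its negative edges. Only edges between two copies have to be non-negative under the current potential. An edge that touches an input vertex may have any weight. The searches pass through copies only, so a detour around $r$ can always begin at or after the previous input vertex of the path, and end at or before the next one. Hence a detour always exists, and taking it at every other input vertex halves the count. After $\lceil\log_2n\rceil$ rounds, every distance is attained by a walk whose interior consists of copies, and one run of Dijkstra's algorithm finishes the job.

To keep the searches short, each round first makes the potential feasible for $b$ random input vertices, following~\cite{Fin24,LLRZ25}. Doing this directly costs $\tilde O(bn^2)$. The analysis in~\cite{LLRZ25} bounds the cost of shortcutting by $\tilde O(n^3/\sqrt b)$, which forces $b$ to be nearly $n$ and the sample to be handled recursively. The bound in~\cite[Theorem~2.1]{HLLZ26} gives $\tilde O(n^3/b)$ instead, so $b\approx\sqrt n$ suffices. Its proof there combines a union bound with random partitions, a bound on matchings, and a multi-scale charging scheme. We keep the union bound and replace the rest by averaging over a random subset, in the style of Clarkson and Shor~\cite{CS89}.

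\subsection{Preliminaries}

Let $G$ be the input graph, with vertex set $V$ and source $z$. We discard the vertices that $z$ cannot reach and assume $n=|V|\ge2$. Graphs are stored as weight matrices, with $w(u,v)=\infty$ for a missing edge and $w(v,v)=0$. (A negative loop can be reported at once.) Until Section~\ref{sec:cycles}, we assume that $G$ has no negative cycle.

The algorithm maintains a supergraph $H$ of $G$ on a vertex set $V\sqcup U$. The vertices in $V$ are \emph{originals}, and those in $U$ are \emph{copies}. Let $L=\lceil\log_2n\rceil$. The graph $H$ will never have more than $M=n(L+1)\le n^2$ vertices. A \emph{hop} of a walk is an occurrence of an original in its interior, and $d^0(u,v)$ is the least weight of a $0$-hop $(u,v)$-walk in $H$. Note that earlier papers use the word hop for a negative edge.

A real-valued \emph{potential} $\phi$ is \emph{feasible} on a vertex set $X$ if $\phi(v)\le\phi(u)+w(u,v)$ for all $u,v\in X$. In that case, every $(s,t)$-walk inside $X$ has weight at least $\phi(t)-\phi(s)$. We always hold a potential $\phi$ that is feasible on $U$, so $d^0$ is well defined. Edge weights are never changed.

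\paragraph{Dijkstra's algorithm on the copies.}
Suppose that each vertex $v$ has a label $f(v)\in\mathbb R\cup\{\infty\}$, and that all copies start out unscanned. A \emph{step} picks the unscanned copy $t$ with the smallest \emph{key} $f(t)-\phi(t)$ and \emph{scans} it, setting $f(v)\gets\min\{f(v),f(t)+w(t,v)\}$ for every vertex $v$. This takes $O(M)$ time. Originals receive labels but are never scanned.

By feasibility, scanning $t$ cannot lower the key of a copy below the key of $t$. So copies are scanned in non-decreasing order of key, and the label of a scanned copy never changes. Therefore, after each step,
\begin{equation}\label{eq:scan}
f(v)\le f(t)+w(t,v)\qquad\text{for every scanned copy $t$ and every vertex $v$.}
\end{equation}
A \emph{forward search} from an original $r$ takes such steps starting from the labels $f(v)=w(r,v)$. A \emph{backward search} is its mirror image, with labels $g(v)=w(v,r)$, keys $g(s)+\phi(s)$, and updates $g(v)\gets\min\{g(v),w(v,s)+g(s)\}$. The update rule and~\eqref{eq:scan} give the following.

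\begin{fact}\label{fact:search}
Throughout a forward search from $r$, each finite label $f(v)$ is the weight of a $0$-hop $(r,v)$-walk. Moreover, $f(v)$ is at most the weight of any $(r,v)$-walk whose interior vertices have all been scanned. The same holds for $g(v)$ and $(v,r)$-walks in a backward search.
\end{fact}

We also need Johnson's potential~\cite{Joh77}, which we compute by the standard hybrid of Bellman-Ford and Dijkstra~\cite{DI17}.

\begin{lemma}\label{lem:potential}
Let $S$ be a set of at most $b$ originals, where $b\ge1$, and suppose that $H$ has no negative cycle. From a potential feasible on $U$, we can compute one feasible on $U\cup S$ in $O(bM^2)$ time.
\end{lemma}
\begin{proof}
Work in $H[U\cup S]$, and start with all labels equal to $0$. A \emph{pass} sets $f(v)\gets\min_u\{f(u)+w(u,v)\}$ for all $v$ simultaneously, marks all copies unscanned, and takes steps until all are scanned. It takes $O(M^2)$ time. By~\eqref{eq:scan}, the label of $v$ after a pass is at most the label of $u$ before it plus $d^0(u,v)$, for all $u,v\in U\cup S$.

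A simple path splits into at most $b+1$ walks with no hops. So after $b+1$ passes, $f(v)$ is at most the weight of every simple path ending at $v$. It is also the weight of some walk ending at $v$. As there is no negative cycle, $f(v)$ is the least weight of a walk ending at $v$, and hence $f$ is feasible.
\end{proof}

\section{Betweenness Reduction Without Recursion}

Fix the graph $H$. Adapting a definition of Fineman~\cite{Fin24}, we call an original $r$ \emph{between} a pair of copies $(s,t)$, under a potential $\phi$, if
\begin{equation}\label{eq:between}
d^0(s,r)+d^0(r,t)<\phi(t)-\phi(s).
\end{equation}
The \emph{width} $q_r$ of $r$ is the largest $q\ge0$ for which there are sets $A,B\subseteq U$, each of size $q$, such that $r$ is between every pair in $A\times B$. The width will bound the number of steps in the searches from $r$.

\begin{lemma}[Betweenness reduction]\label{lem:width}
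Let $S$ consist of $b$ independent uniform samples from $V$. With high probability, every potential that is feasible on $U\cup S$ has $\sum_{r\in V}q_r=O\big(\frac{nM}b\log^2n\big)$.
\end{lemma}

The proof uses the classical bound on the number of regions cut out by hyperplanes.

\begin{fact}\label{fact:regions}
Given $p$ strict affine inequalities on $\mathbb R^\ell$, group the points of $\mathbb R^\ell$ into classes according to which inequalities they satisfy. There are at most $(p+1)^\ell$ classes.
\end{fact}
\begin{proof}
This is clear if $p=0$ or $\ell=0$. Otherwise, by induction, the first $p-1$ inequalities define at most $p^\ell$ classes. These are convex, so the last inequality can split only those that meet its boundary hyperplane. By induction within the hyperplane, at most $p^{\ell-1}$ classes do so. Finally, $p^\ell+p^{\ell-1}\le(p+1)^\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:width}]
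For $Q\subseteq U$ and an arbitrary potential $\phi$, let $R(Q,\phi)$ be the set of originals that are between some pair in $Q\times Q$. Let $\lambda=c\,(n/b)\ln n$ for a large constant $c\ge9$. We first show, as in~\cite[Lemma~2.4]{HLLZ26}, that with high probability
\begin{equation}\label{eq:subset}
|R(Q,\phi)|\le\lambda|Q|\qquad\text{for all $Q\subseteq U$ and all $\phi$ feasible on $U\cup S$.}
\end{equation}
There are at most $n^{2\ell}$ sets $Q$ of size $\ell\ge1$. For each of them, $R(Q,\phi)$ is determined by at most $n\ell^2\le n^5$ inequalities~\eqref{eq:between} in the $\ell$ values of $\phi$ on $Q$. By Fact~\ref{fact:regions}, the sets $R(Q,\phi)$ with $|Q|=\ell$ form a family of size at most $n^{2\ell}(n^5+1)^\ell\le n^{8\ell}$. This family does not depend on $S$.

The sample misses a fixed set of more than $\lambda\ell$ originals with probability at most $e^{-\lambda\ell b/n}=n^{-c\ell}$. So, except with probability $\sum_{\ell\ge1}n^{(8-c)\ell}\le2n^{8-c}$, it meets every set $R(Q,\phi)$ of size greater than $\lambda|Q|$. But if $\phi$ is feasible on $U\cup S$, then no $r\in S$ satisfies~\eqref{eq:between}, because the walks on the left side lie inside $U\cup S$. This proves~\eqref{eq:subset}.

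Now fix such a $\phi$ and an integer $q\ge1$. Form $Q$ by including each copy independently with probability $1/q$. Then $Q$ misses a given set of $q$ copies with probability at most $1/e$. If $q_r\ge q$, then $Q$ meets both sets $A,B$ that witness the width of $r$ with probability at least $1-2/e>1/4$, and in that event $r\in R(Q,\phi)$. Taking expectations in~\eqref{eq:subset} gives $\frac14|\{r:q_r\ge q\}|\le\lambda M/q$. Hence
\[
\sum_{r\in V}q_r=\sum_{q=1}^{M}|\{r:q_r\ge q\}|\le\sum_{q=1}^M\frac{4\lambda M}q=O(\lambda M\log n).\qedhere
\]
\end{proof}

\section{Iterative Hop Halving}

The next theorem describes the shortcutting done in one round.

\begin{theorem}\label{thm:round}
Let $\phi$ be feasible on $U$, and let $q_r$ be the widths under $\phi$. In deterministic time $O(M\sum_{r\in V}(1+q_r))$, we can add to $H$ one new copy $\tilde r$ of each original $r$, with edges between $\tilde r$ and the old vertices, so that the following hold.
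\begin{enumerate}
\item\label{item:feasible} The potential $\phi$ is extended to be feasible on the enlarged set of copies.
\item\label{item:sound} Each new edge $(\tilde r,v)$ has the weight of an $(r,v)$-walk in the old graph, and each new edge $(v,\tilde r)$ has the weight of a $(v,r)$-walk in the old graph.
\item\label{item:halve} For every $h$-hop walk between two originals in the old graph, the new graph has an $\lfloor h/2\rfloor$-hop walk with the same endpoints and no greater weight.
\end{enumerate}
\end{theorem}

We postpone the proof and first give the complete algorithm. Let $b=\lceil\sqrt n\log_2n\rceil$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
Start with $H=G$ and $U=\emptyset$, and repeat the following round $L$ times.
\begin{itemize}
\item Draw $b$ independent uniform samples from $V$ to form a set $S$.
\item Replace $\phi$ by a potential feasible on $U\cup S$, using Lemma~\ref{lem:potential}.
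\item Add a new copy of every original, using Theorem~\ref{thm:round}.
\end{itemize}
Then run a forward search from $z$ until all copies are scanned, and output $f(v)$ for $v\in V$.
\end{minipage}}
\end{center}

By property~(\ref{item:sound}) and induction on the rounds, every walk in $H$ has the same weight as a walk in $G$ between the corresponding originals. So $H$ never has a negative cycle, as Lemma~\ref{lem:potential} requires, and no output is smaller than the true distance. Conversely, a simple $(z,v)$-path in $G$ has fewer than $2^L$ hops. Applying property~(\ref{item:halve}) $L$ times turns it into a $0$-hop walk of no greater weight. By Fact~\ref{fact:search}, the output $f(v)$ is thus at most the weight of every simple $(z,v)$-path in $G$. Hence the algorithm is correct for every choice of samples.

We now prove Theorem~\ref{thm:round}. For each original $r$, start a backward and a forward search from $r$ in the old graph. Let $A_r$ and $B_r$ be the sets of copies that they have scanned, respectively, and let
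\[
\alpha=\min_{s\in U\setminus A_r}\big(g(s)+\phi(s)\big),\qquad\beta=\min_{t\in U\setminus B_r}\big(f(t)-\phi(t)\big)
\]
be their next keys, where $\min\emptyset=\infty$. While $\alpha+\beta<0$, take one step in each search. This is the stopping rule of~\cite{LLRZ25}. When the searches stop, define the edges of $\tilde r$ by
\[
w(v,\tilde r)=g(v)\ \text{ for each old vertex }v\notin A_r,\qquad
w(\tilde r,v)=f(v)\ \text{ for each old vertex }v\notin B_r.
\]
Let $\phi(\tilde r)$ be any real number with $-\beta\le\phi(\tilde r)\le\alpha$. One exists because $\alpha+\beta\ge0$.

This choice gives $\phi(\tilde r)\le\phi(s)+g(s)$ for all $s\in U\setminus A_r$ and $\phi(t)\le\phi(\tilde r)+f(t)$ for all $t\in U\setminus B_r$. No edge joins two new copies, so property~(\ref{item:feasible}) holds. Property~(\ref{item:sound}) follows from Fact~\ref{fact:search}. Each step takes $O(M)$ time, as does creating $\tilde r$, so the next lemma gives the time bound.

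\begin{lemma}
Each of the two searches from $r$ takes at most $q_r$ steps.
\end{lemma}
\begin{proof}
Both take $|A_r|=|B_r|$ steps. Let $s\in A_r$ and $t\in B_r$. Their keys are at most the values of $\alpha$ and $\beta$ just before the last pair of steps, and those values have a negative sum. Hence
\[ d^0(s,r)+d^0(r,t)\le g(s)+f(t)<\phi(t)-\phi(s). \]
So $r$ is between every pair in $A_r\times B_r$.
\end{proof}

Only property~(\ref{item:halve}) is left. It comes from the following detour around a single hop.

\begin{lemma}\label{lem:detour}
For every $1$-hop walk $P$ between two originals in the old graph, the new graph has a $0$-hop walk with the same endpoints and no greater weight.
\end{lemma}
\begin{proof}
Let $r$ be the hop. Let $x$ be the last vertex of $P$ before the hop that is not in $A_r$, and let $y$ be the first vertex after the hop that is not in $B_r$. Both exist, because the endpoints of $P$ are originals and originals are never scanned. By Fact~\ref{fact:search}, $w(x,\tilde r)=g(x)$ is at most the weight of the part of $P$ from $x$ to $r$. Likewise, $w(\tilde r,y)=f(y)$ is at most the weight of the part from $r$ to $y$. Replace these two parts by $x\to\tilde r\to y$.
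\end{proof}

Given an $h$-hop walk between originals, cut it at its second, fourth, sixth, \dots\ hop. Each piece joins two originals and has at most one hop, which Lemma~\ref{lem:detour} removes. Only the $\lfloor h/2\rfloor$ cut points remain as hops. This proves property~(\ref{item:halve}), and with it Theorem~\ref{thm:round}.

\subsection{Bounding the Running Time}

The sample in each round is independent of the current graph. By a union bound, the conclusion of Lemma~\ref{lem:width} holds in all $L$ rounds with high probability. Then, by Lemma~\ref{lem:potential} and Theorem~\ref{thm:round}, each round takes time
\[
O\Big(bM^2+\frac{nM^2}b\log^2n\Big)=O(M^2\sqrt n\log n)=O(n^{2.5}\log^3n).
\]
There are $O(\log n)$ rounds, and the final search takes $O(M^2)$ time. The total is $O(n^{2.5}\log^4n)$, which proves Theorem~\ref{thm:main} for graphs without negative cycles.

\subsection{Handling Negative Cycles}\label{sec:cycles}

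For a general input, test in each round that the labels from Lemma~\ref{lem:potential} are feasible on $U\cup S$, and test at the end that the output is feasible on $V$. Stop at the first failure. If $G$ has no negative cycle, all tests pass. If it has one, then no potential is feasible on $V$, so some test fails. Lemma~\ref{lem:width} and Theorem~\ref{thm:round} use only feasibility, so the time bound is unchanged.

To output the cycle itself, store predecessor pointers for every search and every pass. A failed test gives an edge $(u,v)$ with $f(u)+w(u,v)<f(v)$, and hence a walk $W$ with $O(bM)$ edges that ends at $v$ and weighs less than $f(v)$. To \emph{clean} a walk, split it in linear time into a simple path and simple cycles, and keep a negative cycle if there is one and the path otherwise.

Clean $W$, and then undo the rounds from last to first. To undo a round, replace its copies on $W$ by their originals and its edges on $W$ by the walks in property~(\ref{item:sound}), and clean again. Each of those walks has at most $M$ edges, so this takes $O(M^2)$ time per round. Once $W$ is a negative cycle, it remains one.

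If the failed test was in a round, then $f(v)$ is at most the weight of every simple path in $H[U\cup S]$ ending at $v$, so the first cleaning already yields a negative cycle. If it was the final test, then $W$ starts at $z$, and $f(v)$ is at most the weight of every simple $(z,v)$-path in $G$, so the process cannot end with a path. Either way we obtain a negative cycle of $G$. This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{HLLZ26}

\bibitem[CS89]{CS89}
Kenneth L. Clarkson and Peter W. Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete \& Computational Geometry}, 4:387--421, 1989.

\bibitem[DI17]{DI17}
Yefim Dinitz and Rotem Itzhak.
Hybrid Bellman-Ford-Dijkstra algorithm.
\emph{Journal of Discrete Algorithms}, 42:35--44, 2017.

\bibitem[Fin24]{Fin24}
Jeremy T. Fineman.
Single-source shortest paths with negative real weights in $\tilde O(mn^{8/9})$ time.
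In \emph{STOC}, 2024.

\bibitem[HJQ25]{HJQ25}
Yufan Huang, Peter Jin, and Kent Quanrud.
Faster single-source shortest paths with negative real weights via proper hop distance.
In \emph{SODA}, 2025.

\bibitem[HJQ26]{HJQ26}
Yufan Huang, Peter Jin, and Kent Quanrud.
Faster negative length shortest paths by bootstrapping hop reducers.
In \emph{SODA}, 2026.

\bibitem[HLLZ26]{HLLZ26}
Isaac M. Hair, George Z. Li, Jason Li, and Junkai Zhang.
Bellman-Ford in almost-linear time.
arXiv:2607.19346, 2026.

\bibitem[Joh77]{Joh77}
Donald B. Johnson.
Efficient algorithms for shortest paths in sparse networks.
\emph{Journal of the ACM}, 24(1):1--13, 1977.

\bibitem[KS26]{KS26}
Sanjeev Khanna and Junkai Song.
An $n^{2+o(1)}$ time algorithm for single-source negative weight shortest paths.
arXiv:2602.16638, 2026.

\bibitem[LLRZ25]{LLRZ25}
George Z. Li, Jason Li, Satish Rao, and Junkai Zhang.
Shortcutting for negative-weight shortest paths.
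arXiv:2511.12714, 2025.

\bibitem[LLZ26]{LLZ26}
George Z. Li, Jason Li, and Junkai Zhang.
Bellman-Ford in almost-linear time for dense graphs.
arXiv:2602.16153, 2026.

\bibitem[QT25]{QT25}
Kent Quanrud and Navid Tajkhorshid.
From hop reduction to sparsification for negative length shortest paths.
arXiv:2511.18253, 2025.

\end{thebibliography}

\end{document}
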